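\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\bW}{\overline{W}}
\newcommand{\bphi}{\bar\phi}

\title{Liability Design without Admissibility:\\ Tariffs, Menus, and Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a regulator gain by letting a privately informed firm choose its liability rule before it tests a risky product? Poggi and Strulovici showed that a single tariff replicates any menu that is {\em admissible}, meaning that every type launches at a lower evidence threshold and abandons at an upper one. We remove this hypothesis. We show that (i) every incentive-compatible menu is dominated, type by type, by a single tariff that induces threshold strategies, so that an optimal tariff exists for every type distribution and admissibility is a consequence of optimality, (ii) exact replication extends to all menus that charge the maximal penalty for launching after bad news, but fails in general, and (iii) a menu of lotteries can do strictly better than every tariff.
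\end{abstract}

\section{Introduction}

In 1982, Johns-Manville filed for bankruptcy protection in the face of thousands of asbestos suits. The case displays two common features of product liability. Courts examine what a firm knew only after harm has occurred, and the firm may be unable to pay for all of that harm.

\citet{PS} build a model around these features. A firm with a private prior about its product gathers evidence, as in the sequential problem of \citet{Wald}, and then launches or abandons the product. If damage occurs, the firm pays a capped penalty that may depend on its evidence. The regulator could offer a menu of penalty schedules before testing begins. Their Theorem~1 says that one schedule, a {\em tariff}, reproduces the outcome of any {\em admissible} menu, in which each type launches when the evidence is good enough and abandons when it is bad enough.

Admissibility is a restriction on behavior, and the theorem does not say what the regulator loses by imposing it. A menu can induce a firm to run tests and launch whatever they show, or to launch on bad news and abandon on good news. Such behavior is wasteful in isolation. But different types bear its cost differently, so it could be a useful screening device.

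Our main result is that the regulator loses nothing. Every incentive-compatible menu is dominated by a single admissible tariff. The comparison holds type by type, and is strict for each type that did not use a threshold strategy. The type space is arbitrary, and we do not need the condition on cost-benefit ratios that Poggi and Strulovici maintain. It follows that an optimal tariff exists for every distribution of types, and that every optimal menu is admissible outside a null set of types. The dominating tariff never asks for more evidence before a launch than the first best does.

Our second result explains why the conclusion must be domination. Exact replication extends to every menu that charges the cap for a launch after bad news. Without such a condition it is false: we give a menu whose strategies no tariff can induce.

Our third result is that the main theorem does not extend to random menus. If the regulator can answer a report by drawing a tariff at random, she may do strictly better than with any tariff, even though the firm uses only threshold strategies.

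Replacing a menu by one schedule is the classical taxation principle \citep{Hammond,Rochet}. According to \citet[Section~6]{PS}, their companion paper \citep{PSb} extends it to mechanisms in which the contractible outcome identifies the agent's action. That condition is not imposed here, and our proof changes the allocation instead of replicating it. Single contracts are known to be optimal in some other models with adverse selection and moral hazard: under multiplicative separability \citep{GM}, under conditions on moment-based costs \citep{Liu}, and in a one-shot search for certificates \citep{Zou}. In general, menus do better \citep{GSWZ}. The value of randomized menus, including those with rare large payments, is studied by \citet{CMG}, and our third result uses that device. We also use two standard tools: the static representation of sampling costs \citep{MS}, and the solution of stopping problems by concave majorants \citep{DK}.

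\section{Model}

The model is that of \citet{PS}. A product is harmful ($y=1$) or safe ($y=0$). The firm's type is its prior $\theta=\Pr(y=1)$, which lies in an arbitrary set $\Theta\subset[0,1]$.

{\bf Information structure:} At flow cost $c>0$, the firm observes
\[X_t=(2y-1)t+\sigma B_t,\]
where $B$ is a standard Brownian motion and $\sigma>0$. A {\em strategy} $(\tau,d)$ consists of a stopping time of $X$, with finite mean in both states, and an $\mathcal F^X_\tau$-measurable decision to launch ($d=1$) or abandon ($d=0$). We identify strategies that agree almost surely. A {\em threshold strategy} launches when $X$ falls to some $\ul x\le0$ and abandons when it rises to some $\bar x\ge 0$. Immediate launch and immediate abandonment count as threshold strategies.

{\bf Payoffs:} The regulator observes $X_\tau$ only if a harmful product is launched. A {\em tariff} is a Borel function $\psi:\R\to(-\infty,l]$ giving the penalty in that event. As in the original model, penalties may be negative. The firm and the regulator receive, respectively,
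\[d\big(\pi-y\psi(X_\tau)\big)-c\tau\qquad\text{and}\qquad d(\beta-yL)-c\tau,\]
where $\pi,\beta>0$ and $0<l<L$. We do not assume that $l/\pi<L/\beta$.

\section{Preliminary Analysis: Symmetric Information}

{\bf Change of variables:} Type $\theta=0$ launches at once under any tariff and never pays, so we set it aside. We identify every other type with its odds of safety $r=(1-\theta)/\theta\in[0,\infty)$. Thus a larger $r$ is a {\em safer} type and a smaller $r$ is a {\em riskier} one. Choose the unit of money so that $c\sigma^2/2=1$, and put
\[m=l-\pi,\qquad H=L-\beta,\qquad Z_t=e^{-2X_t/\sigma^2}.\]
The process $Z$ is the likelihood ratio of safety against harm. It starts at $1$, and high values are good news. We describe a tariff by the net payoff $s=\pi-\psi\ge-m$, viewed as a function of $Z_\tau$.

Write $E_y$ for expectation in state $y$. By a change of measure and Wald's identity,
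\[E_1Z_\tau=1,\qquad cE_1\tau=-E_1\log Z_\tau,\qquad cE_0\tau=E_1[Z_\tau\log Z_\tau].\]
After division by $\theta$, the expected payoffs of the firm and the regulator are therefore
\begin{equation}\label{pay}
E_1\big[d\,(s(Z_\tau)+\pi rZ_\tau)-C_r(Z_\tau)\big]\qquad\text{and}\qquad E_1\big[d\,R_r(Z_\tau)-C_r(Z_\tau)\big],
\end{equation}
where $C_r(z)=(rz-1)\log z$ and $R_r(z)=\beta rz-H$. We use this normalization throughout and call the firm's payoff its {\em rent}. Note that $C_r''(z)=z^{-2}+rz^{-1}$ is positive and decreasing.

Let $\phi(x)=x-1-\log x$ and $\bphi(x)=\phi(1/x)$. The gap between $C_r$ and its tangent at $w$ is
\[D_r(z,w)=C_r(z)-C_r(w)-C_r'(w)(z-w)=\phi(z/w)+rz\,\bphi(z/w).\]
Suppose that $w<1\le v$, and that the firm stops when $Z$ leaves $(w,v)$. If stopping at $w$ pays $0$ and stopping at $v$ pays $Y$, the expected payoff net of costs is
\begin{equation}\label{two}
D_r(1,w)+\frac{1-w}{v-w}\,\big[Y-D_r(v,w)\big].
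\end{equation}

{\bf Supporting lines:} A strategy is optimal under $s$, with finite rent $U$, if and only if there is an affine function $\ell$ such that $\ell(1)=U$,
\[\ell(z)\ge\max\{0,s(z)+\pi rz\}-C_r(z)\quad\text{for all }z>0,\]
and the firm's integrand in \eqref{pay} equals $\ell(Z_\tau)$ almost surely. Sufficiency follows from $E_1Z_\tau=1$. For necessity, exit times from intervals show that every chord of the right-hand side across $z=1$ lies weakly below $(1,U)$, and this yields $\ell$.

Since $-C_r$ is strictly concave, an optimal strategy abandons at no more than one point $w$. If it does abandon there, $\ell$ is tangent to $-C_r$ at $w$, so that
\begin{equation}\label{aband}
U=D_r(1,w)\qquad\text{and}\qquad D_r(z,w)-\pi rz\ge-m\quad\text{for all }z>0.
\end{equation}

Theorem~\ref{main} below is immediate if $m\le0$ or $H\le 0$; we treat these cases at the end of its proof. Until then, we assume that $m,H>0$.

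{\bf Indifference curves:} For $u\ge0$, let $w_r(u)\in(0,1]$ solve $D_r(1,w)=u$. It is continuous and strictly decreasing in $u$. The {\em curve} of type $r$ at rent $u$ is
\[S_r(z,u)=D_r(z,w_r(u))-\pi rz.\]
For $z\ge1$ it is continuous, strictly increasing and unbounded in $u$, and $S_r(1,u)=u-\pi r$. A {\em contract} $(v,s)$ offers the net payoff $s$ for a launch at $v$. Type $r$ {\em resists} it at rent $u$ if $s\le S_r(v,u)$. The contract {\em lies on the curve} if equality holds.

For $v\ge1$, the {\em plan} $(v,u)$ is the threshold strategy that launches at $v$ and abandons at $w_r(u)$. When $u=0$, it is immediate abandonment. By \eqref{two}, the plan yields rent $u$ under the contract $(v,S_r(v,u))$.

{\bf The floor:} With $w=w_r(u)$, we have $S_r(z,u)=J(z/w,rw)$, where
\[J(\omega,p)=\phi(\omega)+p\,\omega\big(\bphi(\omega)-\pi\big)\]
is strictly convex in $\omega$ and affine in $p$. Let $\mu(p)=\min_\omega J(\omega,p)$ for $p\ge0$. This function is concave and continuous, with $\mu(0)=0$. For $p>0$, the minimizer exceeds $1$ and $\mu(p)<J(1,p)=-\pi p$. In particular $\mu$ is strictly decreasing.

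Define $p_l>0$ by $\mu(p_l)=-m$. By \eqref{aband}, a firm abandons at $w$ only if $rw\le p_l$. Next, the concave function $H+\mu(p)-(\beta-\pi)p$ is positive at $0$ and is below $H-\beta p$ for $p>0$. It therefore has a unique positive root $p_0$, and $p_0<H/\beta$. Put
\[\ul p=\min\{p_l,p_0\},\qquad \ul m=-\mu(\ul p)\le m,\qquad \bar p=\ul p\cdot\arg\min_\omega J(\omega,\ul p).\]
The {\em floor} $\ul u_r$ is $0$ if $r\le\ul p$, and $D_r(1,\ul p/r)$ otherwise. If $u\ge\ul u_r$, then $rw_r(u)\le\ul p$ and $S_r(\cdot,u)\ge-\ul m$. If $u>\ul u_r$, then $rw_r(u)<\ul p$. For $r>\ul p$, the {\em floor contract} $(\bar p/r,-\ul m)$ is the lowest point of the curve at rent $\ul u_r$. Every type at or above its own floor resists every floor contract.

{\bf The regulator's preferences:} Let $u\ge\ul u_r$, $w=w_r(u)$ and $p=rw$. Since $p<H/\beta$, there is a unique $\rho_r(u)>w$ such that
\[D_r(w,\rho_r(u))=H-\beta p.\]
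Put $\hat v_r(u)=\max\{1,\rho_r(u)\}$. Both functions are continuous in $u$.

We have $D_r(w,z)=-\pi p-S_r(z,u)+(z-w)\,\partial_zS_r(z,u)$. Hence
\begin{equation}\label{slope}
z>w\ \text{ and }\ \partial_zS_r(z,u)\le0\quad\Longrightarrow\quad D_r(w,z)\le-\pi p-\mu(p)\le H-\beta p,
\end{equation}
and the last inequality is strict if $p<p_0$. In particular, $\bar p/r\le\rho_r(\ul u_r)$ for $r>\ul p$, with equality if $\ul p=p_0$.

Let $W_r(v,u)$ be the regulator's payoff from the plan $(v,u)$. It equals \eqref{two} with $Y=R_r(v)$ if $u>0$, and $W_r(v,0)=0$. For $\zeta\ge1$, define
\[\bW_r(\zeta,u)=\max_{1\le v\le\zeta}W_r(v,u),\qquad G_r(\zeta,u)=\max_{1\le v\le\zeta}\big[R_r(v)-D_r(v,w_r(u))\big].\]
The function $G_r$ is continuous and decreasing in $u$.

Call a contract $(v,s)$ {\em lean} for $r$ if $s+\pi rv\le R_r(v)$, that is, if the firm values the launch no more than the regulator does. If $s\ge-m$, leanness gives $(\beta-\pi)rv\ge H-m=(L-l)-(\beta-\pi)$, which forces $\beta>\pi$. So {\em a contract with $s\ge-m$ that is lean for one type is lean for all safer types.}

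\begin{lemma}\label{welfare}
Let $u\ge\ul u_r$ and $\zeta\ge1$.
\begin{itemize}
\item[(a)] If $u>0$, then $W_r(\cdot,u)$ is strictly increasing on $[1,\hat v_r(u)]$ and strictly decreasing afterwards. For all $u$, $\bW_r(\zeta,u)=W_r(\min\{\zeta,\hat v_r(u)\},u)$.
\item[(b)] If $G_r(\zeta,u)\le0$, then $\bW_r(\zeta,u)\ge\bW_r(\zeta,u')$ for all $u'\ge u$.
\item[(c)] If $G_r(\zeta,u)\ge0$ and $u>0$, then $\bW_r(\zeta,u)\ge u$, and $\bW_r(\zeta,u)\ge\bW_r(\zeta,u')$ for all $u'\in[\ul u_r,u]$. The contract on the curve with evidence $\min\{\zeta,\hat v_r(u)\}$ is lean.
\item[(d)] $\bW_r(\zeta,u)\ge R_r(1)$, and $W_r$ is upper semicontinuous on $[1,\infty)\times[\ul u_r,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
The derivatives of \eqref{two} in $v$ and in $w$, with $Y=R_r(v)$, are
\[\frac{1-w}{(v-w)^2}\big[H-\beta rw-D_r(w,v)\big]\qquad\text{and}\qquad\frac{v-1}{(v-w)^2}\big[D_r(v,w)-R_r(v)\big].\]
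The first gives (a). Under the hypothesis of (b), the second is nonnegative for all $v\in[1,\zeta]$ and $w\le w_r(u)$. This proves (b), except when $v=1$ and $u=0$. In that case $W_r(1,u')=R_r(1)\le G_r(\zeta,0)\le0$ for $u'>0$.

For (c), let $w=w_r(u)$ and
\[\gamma=\max_{1\le v\le\zeta}\frac{R_r(v)-D_r(v,w)}{v-w}\ge0.\]
Then $\bW_r(\zeta,u)=u+(1-w)\gamma$, and the maximizing contract is lean. Add $\gamma(z-w)$ to the tangent of $-C_r$ at $w$. The resulting line lies above $R_r-C_r$ on $[1,\zeta]$ and above $-C_r$ on $[w,\infty)$. Its value at $1$ is $\bW_r(\zeta,u)$, and this bounds the payoff from every plan with $v\le\zeta$ and $u'\le u$.

For (d), note that $W_r(1,u)=R_r(1)$ if $u>0$. If $u=0$, then $r\le\ul p<H/\beta$, so $R_r(1)<0$. The only possible discontinuity is at $(1,0)$, and near that point $W_r(v,u)\le\max\{0,R_r(v)\}=0$.
\end{proof}

So the regulator's payoff is single-peaked in the firm's rent. The next lemma shows that she has no use for rents below the floor.

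\begin{lemma}\label{floor}
Suppose that a strategy is optimal for type $r$ under some tariff, with rent $U<\ul u_r$. Let $v=\max\{1,\bar p/r\}$. The regulator's payoff from the strategy is at most $W_r(v,\ul u_r)$, and is strictly less unless the strategy is immediate launch.
\end{lemma}
\begin{proof}
Since $U\ge0$, we have $r>\ul p$. A strategy that never abandons yields $R_r(1)$ minus the cost of testing. Moreover $R_r(1)\le W_r(v,\ul u_r)$ by Lemma~\ref{welfare}(a), because $v\le\hat v_r(\ul u_r)$.

Suppose instead that the strategy abandons at $w$. By \eqref{aband}, $w>\ul w:=\ul p/r$ and $rw\le p_l$. Hence $\ul p=p_0<p_l$. Then $(\beta-\pi)p_0>H-m$, which forces $\beta>\pi$. Also, $\rho:=\rho_r(\ul u_r)=\bar p/r$ minimizes $S_r(\cdot,\ul u_r)$, so $C_r'(\rho)-C_r'(\ul w)=\pi r$.

The convex function $R_r(z)+D_r(z,\rho)$ thus vanishes at $\ul w$ with slope $(\beta-\pi)r>0$, and is positive for $z>\ul w$. The same positivity holds for $R_r(z)+D_r(z,v)$. Indeed, if $v=1>\rho$, use $D_r(z,1)\ge D_r(z,\rho)$ for $z\le\rho$, and $R_r(z)\ge R_r(\rho)>0$ for $z\ge\rho$.

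The tangent to the concave function $R_r-C_r$ at $v$ therefore lies strictly above $-C_r$ at $w$. So the regulator's payoff is strictly less than the value of this tangent at $1$, which is $W_r(v,\ul u_r)$.
\end{proof}

\section{Incentive Compatibility}

\begin{definition}
A {\em direct liability mechanism} is a menu $M=\{(\tau_\theta,d_\theta,\psi_\theta)\}_{\theta\in\Theta}$ of strategies and tariffs. It is {\em incentive compatible} (IC) if each type's own item gives it a finite expected payoff, and no tariff in the menu, combined with any strategy, gives it more. An IC mechanism is {\em admissible} if all prescribed strategies are threshold strategies. It is a {\em tariff mechanism} if $\psi_\theta$ does not depend on $\theta$.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be any IC direct liability mechanism. There is an admissible tariff mechanism with the following properties.
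\begin{itemize}
\item[(i)] Conditional on each $\theta\in\Theta$, the regulator's expected payoff is at least as high as under $M$. It is strictly higher if $(\tau_\theta,d_\theta)$ is not a threshold strategy.
\item[(ii)] Every type $\theta\in(0,1)$ that acquires information launches at a level of $X$ no lower than its first-best launch threshold.
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{sec-proof}. Here we establish the comparisons between types on which it rests. The simplest comes from the fact that the firm's payoff is affine in $r$, with slope $E_0[d\pi-c\tau]\le\pi$. If a tariff and a strategy give type $r$ the payoff $U$, they give a riskier type $r'$ a payoff $U'$ with
\begin{equation}\label{mimic}
U'-\pi r'\ge U-\pi r.
\end{equation}
The inequality is strict unless the strategy is immediate launch.

The next lemma is a version, for curves, of the single-crossing property in Lemma~1 of \citet{PS}.

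\begin{lemma}[single crossing]\label{sc}
Let $r>r'$. If $S_r(z,u)\ge S_{r'}(z,u')$ at some $z\ge w_r(u)$, then the inequality is strict at every larger $z$.
\end{lemma}
\begin{proof}
The difference is $(r-r')z\log z$ plus an affine function, so it is convex. At $w=w_r(u)$ it is at most $-\pi(r-r')w<0$.
\end{proof}

We use two consequences. Let $(v,s)$ lie on the curve of type $r$ at rent $u$.
\begin{itemize}
\item[(S1)] If a riskier type resists $(v,s)$, it resists $(v',S_r(v',u'))$ whenever $1\le v'\le v$ and $u'\le u$.
\item[(S2)] If a safer type resists $(v,s)$, it resists $(v',S_r(v',u))$ whenever $v'\ge v$. This requires $v$ to be at least the safer type's abandonment point. That holds if $v\ge1$. It also holds for the floor contract if the safer type is at or above its floor.
\end{itemize}

\begin{lemma}[pooling]\label{pool}
Let $r>r'$, $u\ge\ul u_r$, $u>0$ and $u'>\ul u_{r'}$. Suppose that $v\ge1$ and $S_r(v,u)=S_{r'}(v,u')=s$. If $v\le\rho_r(u)$, then $v<\rho_{r'}(u')$. Consequently,
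\[v\le\hat v_r(u)\ \Longrightarrow\ v\le\hat v_{r'}(u'),\qquad\qquad v\ge\hat v_{r'}(u')\ \Longrightarrow\ v\ge\hat v_r(u).\]
\end{lemma}
\begin{proof}
Put $\omega=v/w_r(u)>1$ and $p=rw_r(u)$, and define $\omega',p'$ in the same way. Let
\[Q(\omega,p)=\bphi(\omega)+p\,(\phi(\omega)+\beta).\]
We are given $Q(\omega,p)\le H$ and must show $Q(\omega',p')<H$. We know that $s=J(\omega,p)=J(\omega',p')$, that is,
\begin{equation}\label{same}
s=\phi(\omega)+rv\big(\bphi(\omega)-\pi\big)=\phi(\omega')+r'v\big(\bphi(\omega')-\pi\big).
\end{equation}
Both $\phi$ and $\bphi$ are strictly increasing on $(1,\infty)$.

{\bf Case 1: $\bphi(\omega)\le\pi$.} Then \eqref{same} gives $\omega'\le\omega$. If $\partial_\omega J(\omega',p')\le0$, the claim follows from \eqref{slope}, since $p'<p_0$. Otherwise we claim that $p'<p$. If $\omega'=\omega$, then $p'=r'v/\omega<p$. If $\omega'<\omega$, convexity gives $J(\omega,p')>J(\omega',p')=J(\omega,p)$, and $J(\omega,\cdot)$ is nonincreasing. So $p'<p$, and hence $Q(\omega',p')<Q(\omega,p)$.

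{\bf Case 2: $\bphi(\omega)>\pi$.} Then \eqref{same} gives $\omega'>\omega$, and $s\ge\phi(x)$ for $x\in[\omega,\omega']$. Solving $J(x,\tilde p)=s$ for $\tilde p$ and substituting in $Q(x,\tilde p)$ gives
\[q(x)=\bphi(x)+\big(s-\phi(x)\big)\chi(x),\qquad\text{where}\quad\chi(x)=\frac{\phi(x)+\beta}{x\,(\bphi(x)-\pi)}.\]
It suffices to show that $q'<0$ on $[\omega,\omega']$. Since $\bphi'=\phi'/x$,
\[q'=\phi'\cdot(1/x-\chi)+(s-\phi)\chi'.\]
For $x>1$ we have $\log x\le\sqrt x-1/\sqrt x$ and $2\log x\le x-1/x$. The second inequality says that $\phi\ge\bphi$, so $\chi>1/x$. The first gives
\[\frac{\chi'}{\chi}\le\frac{\phi'}{\phi}-\frac1x-\frac{\bphi'}{\bphi}=\frac{(\log x)^2-(x-1)^2/x}{x\,\phi\,\bphi}\le0.\qedhere\]
\end{proof}

In words, a contract that does not demand too much evidence from one type does not demand too much from a riskier type. This holds even though each type chooses for itself when to give up.

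We now turn to strategies that launch on bad news and abandon on good news.

\begin{lemma}[reflection]\label{reflect}
Suppose that type $r$ obtains the rent $U=D_r(1,1+a)$ by abandoning at $1+a$ and launching at $1-\lambda a>0$ with net payoff $s$, where $a,\lambda>0$. Put $1-b=w_r(U)$, $v=1+\lambda b$ and $s'=S_r(v,U)$.
\begin{itemize}
\item[(a)] The regulator strictly prefers the plan $(v,U)$ to the original strategy.
\item[(b)] Let $r'\le r$. For each threshold strategy that launches at $v$ with net payoff $s'$, type $r'$ does at least as well with some strategy that launches only at $1-\lambda a$ with net payoff $s$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $F_r(h)=D_r(1+h,1)=\phi(1+h)+r\Phi(h)$, where $\Phi(h)=(1+h)\log(1+h)-h$. The cost of a strategy is $E_1F_r(Z_\tau-1)$. The definitions of $a$ and $b$ give
\begin{equation}\label{ab}
U=\int_0^a hF_r''(h)\,dh=\int_0^b hF_r''(-h)\,dh.
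\end{equation}
Since $F_r''$ is strictly decreasing, $b<a$ and $F_r(\lambda b)<F_r(-\lambda a)$. In the same way, $\Phi(\lambda b)<\Phi(-\lambda a)$. Comparing \eqref{ab} with
\[F_r(a)=\int_0^a(a-h)F_r''(h)\,dh,\qquad F_r(-b)=\int_0^b(b-h)F_r''(-h)\,dh,\]
and using the same monotonicity, we get $F_r(-b)\le U\le F_r(a)$.

Both strategies launch with probability $1/(1+\lambda)$ in state $1$. The new one is therefore strictly cheaper, and $R_r(v)\ge R_r(1-\lambda a)$. This proves (a).

For (b), let type $r'$ abandon at $1-\xi b$ under the new contract, where $0<\xi<1/b$. Compare this with abandoning at $1+\xi a$ under the old contract. Both strategies launch with probability $\xi/(\xi+\lambda)$ in state $1$. The old payoff minus the new one, multiplied by $\xi+\lambda$, is $\xi K_{r'}-\lambda N_{r'}(\xi)$, where
\begin{align*}
K_{r'}&=s-s'-\pi r'\lambda(a+b)-F_{r'}(-\lambda a)+F_{r'}(\lambda b),\\
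N_{r'}(\xi)&=F_{r'}(\xi a)-F_{r'}(-\xi b).
\end{align*}
When $r'=r$ and $\xi=1$, both payoffs equal $U$. So $K_r=\lambda N_r(1)\ge0$. Moreover $K_{r'}\ge K_r$, because $K_{r'}$ is decreasing in $r'$. It remains to prove that $N_{r'}(\xi)\le\xi N_r(1)$.

For $r'=r$, observe that
\[\xi N_r'(\xi)-N_r(\xi)=\int_0^\xi\eta\,\big[a^2F_r''(\eta a)-b^2F_r''(-\eta b)\big]\,d\eta.\]
The bracket is strictly decreasing in $\eta$, and the integral vanishes at $\xi=1$ by \eqref{ab}. The integral is thus positive for $\xi<1$ and negative for $\xi>1$. So $N_r(\xi)/\xi$ is largest at $\xi=1$.

For $r'<r$, compare second derivatives to see that $\phi(1+h)\le\Phi(h)$ for $h\ge0$, with the reverse inequality for $h\le0$. It follows that $N_{r'}(\xi)/(1+r')$ is nondecreasing in $r'$. Therefore
\[N_{r'}(\xi)\le\frac{1+r'}{1+r}\,N_r(\xi)\le\frac{1+r'}{1+r}\,\xi N_r(1)\le\xi N_r(1).\qedhere\]
\end{proof}

The reflected contract may attract {\em safer} types, so Lemma~\ref{reflect} does not by itself produce an IC mechanism. The next section repairs this. Its goal is a family of plans satisfying the conditions of the following lemma.

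\begin{lemma}[implementation]\label{impl}
Partition the types into sets $\mathcal P$ and $\mathcal A$, with every type in $\mathcal P$ safer than every type in $\mathcal A$. Suppose that plans $(v_r,u_r)_{r\in\mathcal A}$ satisfy
\begin{itemize}
\item[(I1)] $u_r\ge\ul u_r$ and $1\le v_r\le\hat v_r(u_r)$;
\item[(I2)] for all $r,r'\in\mathcal A$, either $u_r=0$ or $S_r(v_r,u_r)\le S_{r'}(v_r,u_{r'})$.
\end{itemize}
Then there is a tariff under which immediate launch is optimal for every $r\in\mathcal P$, and the plan $(v_r,u_r)$ is optimal, with rent $u_r$, for every $r\in\mathcal A$.
\end{lemma}
\begin{proof}
If $\mathcal A$ is empty, take $s\equiv0$. Otherwise put
\[s(z)=\inf_{r\in\mathcal A}S_r(z,u_r)\quad\text{for }z\ge1,\qquad s(z)=-m\quad\text{for }z<1.\]
This function is Borel and is at least $-m$. For $r\in\mathcal A$ we have $s\le S_r(\cdot,u_r)$ everywhere, with equality at $v_r$ if $u_r>0$. So the tangent to $-C_r$ at $w_r(u_r)$ is a supporting line for the plan.

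If $r\in\mathcal P$ obtains $U$ from some strategy, then \eqref{mimic} gives $U-\pi r\le u_{r'}-\pi r'=S_{r'}(1,u_{r'})$ for all $r'\in\mathcal A$. Hence $U\le s(1)+\pi r$, which is the payoff from immediate launch.
\end{proof}

\section{From Menus to Tariffs}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $U_r$ and $V_r$ be the payoffs of the firm and the regulator under $M$.

{\bf Step 1: Strategies with two outcomes.} The law $\nu$ of $(Z_\tau,d)$ in state $1$ is a mixture of laws with $E_1Z_\tau=1$ and at most two atoms. To see this, separate the mass at $Z_\tau=1$, and draw pairs of outcomes with $z<1<z'$ with weight proportional to $(z'-z)$ under $\nu\otimes\nu$. Each component is the law of an immediate decision or of an exit time. It uses only contact points of the supporting line, so it is also optimal for the firm under its own tariff. As there is at most one abandonment point, each component is of one of four kinds:
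\begin{itemize}
\item[I.] it never abandons;
\item[II.] it abandons at once;
\item[III.] it launches at some $v>1$ and abandons at $w_r(U_r)<1$;
\item[IV.] it launches below $1$ and abandons above $1$.
\end{itemize}
For each type, select a component that gives the regulator a payoff $V_r'\ge V_r$. If the original strategy is not a threshold strategy, we can arrange that at least one of the following holds:
\begin{itemize}
\item[($\alpha$)] $V_r'>V_r$;
\item[($\beta$)] the component is not a threshold strategy;
\item[($\gamma$)] the component is of kind III, and $W_r(v',U_r)=V_r'$ for some $v'\in[1,v)$.
\end{itemize}
Indeed, if the first two cannot be arranged, almost all components are threshold strategies with payoff $V_r$. They are not all immediate, since otherwise $\tau=0$. So one is of kind III, and $U_r>0$ excludes kind II. Nor do they all coincide. If they did, the martingale $Z$ would not leave $[w_r(U_r),v]$ before $\tau$, and Wald's identity would force $\tau$ to be the exit time. We can therefore select the larger of two launch points.

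{\bf Step 2: Benchmarks.} Let $\mathcal P$ be the set of types with $r\ge\bar p$ and $U_r<\ul u_r$, and let $\mathcal A$ contain the others. By Lemma~\ref{floor}, immediate launch satisfies (i) for every type in $\mathcal P$.

Every type in $\mathcal P$ is safer than every type in $\mathcal A$. To check this, suppose that $r>r'\ge\bar p$ and $U_r\ge\ul u_r$. Type $r$ resists the floor contract of $r'$, and $\bar p/r'\le1$. So \eqref{mimic} and (S2) give
\[U_{r'}-\pi r'\ge S_r(1,U_r)\ge S_{r'}(1,\ul u_{r'})=\ul u_{r'}-\pi r',\]
and hence $r'\in\mathcal A$.

For $r\in\mathcal A$, put $u^0_r=\max\{U_r,\ul u_r\}$. If $U_r<\ul u_r$, put $v^0_r=\bar p/r>1$. If $U_r\ge\ul u_r$, let $v_r^0$ be $1$ for kinds I and II, the launch point for kind III, and the point $v$ of Lemma~\ref{reflect} for kind IV. The {\em benchmark} is the contract $\kappa^0_r=(v^0_r,S_r(v_r^0,u_r^0))$.

If $U_r\ge\ul u_r$, the component is of kind III, and $G_r(v_r^0,\ul u_r)\ge0$, let $g_r$ be the largest $u\in[\ul u_r,U_r]$ with $G_r(v^0_r,u)\ge0$. In all other cases, let $g_r=\ul u_r$. Finally, put
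\[T_r=\inf\big\{\bW_r(v_r^0,u):g_r\le u\le u_r^0\big\}.\]
These objects have three properties.
\begin{itemize}
\item[(B1)] Every riskier type $r'\in\mathcal A$ resists $\kappa_r^0$ at rent $u^0_{r'}$.
\item[(B2)] If $g_r>\ul u_r$, then $G_r(v_r^0,g_r)\ge0$, and $v^0_{r'}\le v^0_r$ for every safer $r'\in\mathcal A$.
\item[(B3)] $T_r\ge V_r$, strictly if the original strategy is not a threshold strategy.
\end{itemize}

Property (B1) is clear for floor contracts, and follows from \eqref{mimic} for kinds I and II. For the other kinds, suppose that $v>1$ and that no threshold strategy using the contract $(v,s)$ gives type $r'$ more than $U_{r'}$. Then $r'$ resists the contract at $U_{r'}$: take $w=w_{r'}(U_{r'})$ in \eqref{two}, or let $w\uparrow1$ if $U_{r'}=0$. By incentive compatibility, this applies to {\em all} types $r'$ for kind III. By Lemma~\ref{reflect}(b), it applies to all riskier types for kind IV.

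In (B2), the component is of kind III, so a safer type $r'$ resists $\kappa_r^0$. By (B1), $r$ resists $\kappa_{r'}^0$. Lemma~\ref{sc} then gives $v^0_{r'}\le v_r^0$.

Property (B3) follows from Lemma~\ref{floor} if $U_r<\ul u_r$. Otherwise we use Lemma~\ref{welfare}.
\begin{itemize}
\item For kind I, $T_r\ge R_r(1)\ge V_r'$, strictly in case ($\beta$).
\item For kind II, $T_r=0=V_r'$.
\item For kind III, either $g_r=U_r$ or $G_r(v_r^0,\cdot)\le0$ on $[g_r,U_r]$. So $T_r=\bW_r(v_r^0,U_r)\ge V_r'$, strictly in case ($\gamma$).
\item For kind IV, take $u\in[\ul u_r,U_r]$. If $G_r(v_r^0,u)\le0$, then $\bW_r(v_r^0,u)\ge W_r(v_r^0,U_r)$, which exceeds $V_r'$ by Lemma~\ref{reflect}(a). If not, then $\bW_r(v_r^0,u)\ge\max\{0,R_r(1)\}$. This also exceeds $V_r'$, since the component is costly and launches only below $1$. So $T_r>V_r'$.
\end{itemize}

{\bf Step 3: Finitely many types, first pass.} Fix types $r_1>\dots>r_n$ in $\mathcal A$, and write the subscript $j$ for $r_j$. In this step and the next, we find plans for these types that satisfy (I1), (I2) and
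\begin{equation}\label{goal}
W_j(v_j,u_j)\ge T_j,\qquad u_j\le\max\{u_j^0,\beta r_j\}.
\end{equation}

The first pass runs from the riskiest type $n$ to the safest type $1$. Let $u^1_j$ be the least rent $u\ge g_j$ at which $j$ resists all contracts $\kappa_h^1$ already defined, and put $\bar u_j=\max\{u_j^0,u_j^1\}$. If $u^1_j=\ul u_j$, we define no contract for $j$. Otherwise we choose a bound $\zeta_j$ as follows.
\begin{itemize}
\item If $u_j^1=g_j$, put $\zeta_j=v_j^0$.
\item If $u_j^1>g_j$, some $\kappa^1_h$ with $h>j$ lies on the curve of $j$ at $u_j^1$. Put $\zeta_j=\zeta_h$.
\end{itemize}
Let $\kappa_j^1$ be the contract on the curve of $j$ at $u_j^1$ with evidence $\min\{\zeta_j,\hat v_j(u_j^1)\}$. We show by induction that
\begin{itemize}
\item[(a)] $\zeta_j\ge v_i^0$ for all $i\le j$, and $G_j(\zeta_j,u_j^1)\ge0$;
\item[(b)] every $k>j$ resists $\kappa_j^1$ at $\bar u_k$.
\end{itemize}

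If $u^1_j=g_j$, then (a) is (B2), and (b) follows from (B1) and (S1).

If $u^1_j>g_j$, write $\kappa_h^1=(v,s)$. By Lemma~\ref{welfare}(c), this contract is lean for $h$, and hence for $j$. It lies on the curve of $j$, and $v\le\zeta_j$. This gives (a). Next, $v$ equals either $\zeta_j$ or $\hat v_h(u_h^1)$. In the latter case $v\ge\hat v_j(u_j^1)$ by Lemma~\ref{pool}. Either way, the evidence in $\kappa^1_j$ is at most $v$. Every $k>j$ resists $\kappa_h^1$ at $\bar u_k$: for $k\le h$ by the definition of $u_k^1$ and $\kappa_h^1$, and for $k>h$ by induction. So (S1) gives (b).

By (a) and Lemma~\ref{welfare}, the plan associated with $\kappa^1_j$ gives the regulator
\begin{equation}\label{pass1}
\bW_j(\zeta_j,u_j^1)\ge\bW_j(\zeta_j,g_j)\ge\bW_j(v_j^0,g_j)\ge T_j.
\end{equation}
Also, $u_j^1\le\bW_j(\zeta_j,u_j^1)\le\beta r_j$. Thus $\bar u_j\le\max\{u_j^0,\beta r_j\}$ for every $j$.

{\bf Step 4: Finitely many types, second pass.} This pass runs from type $1$ to type $n$. Let $u_j$ be the least rent $u\ge u^1_j$ at which $j$ resists all final contracts $\kappa_i$ already defined. If $u_j>0$, we define a final contract $\kappa_j=(v_j,S_j(v_j,u_j))$. We maintain the following statement.
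\begin{quote}
$(*)$\quad $1\le v_j\le\hat v_j(u_j)$ and $W_j(v_j,u_j)\ge T_j$. If $u_j>0$, then every $i<j$ resists $\kappa_j$ at $u_i$, and every $k>j$ resists it at $\bar u_k$.
\end{quote}
Statement $(*)$ for the earlier types gives $u_j\le\bar u_j$. There are three cases.

If $u_j=0$, put $v_j=1$. Then $g_j=0$, so $T_j\le\bW_j(v_j^0,0)=0$ and $(*)$ holds.

If $u_j=u_j^1>\ul u_j$, put $\kappa_j=\kappa^1_j$. Each safer type $i$ resists it at $u_i^1\le u_i$. The rest of $(*)$ follows from (b) and \eqref{pass1}.

In the remaining case, either $u_j>u^1_j$ or $u_j=\ul u_j>0$. In both events $g_j\le u_j\le u_j^0$. Choose a contract $(v,s)$ on the curve of $j$ at $u_j$: an earlier $\kappa_i$ in the first event, and the floor contract in the second. All safer types resist it at their final rents, and every $k>j$ resists it at $\bar u_k$. Moreover $v\le\hat v_j(u_j)$, by Lemma~\ref{pool} in the first event and by \eqref{slope} in the second. Put
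\[v_j=\max\big\{v,\ \min\{v_j^0,\hat v_j(u_j)\}\big\}.\]
Then $1\le v_j\le\hat v_j(u_j)$, and Lemma~\ref{welfare}(a) gives $W_j(v_j,u_j)\ge\bW_j(v_j^0,u_j)\ge T_j$. Safer types resist $\kappa_j$ by (S2). As for riskier types, either $\kappa_j=(v,s)$, or $v_j\le v_j^0$ and we apply (B1) and (S1). This proves $(*)$.

At the end of the pass, each type resists each final contract: those of riskier types by $(*)$, and those of safer types by construction. So (I1), (I2) and \eqref{goal} hold.

{\bf Step 5: Arbitrary type spaces.} For each $r\in\mathcal A$, the plans satisfying (I1) and \eqref{goal} form a compact set, by Lemma~\ref{welfare}(d) and the continuity of $\hat v_r$. For each pair of types, (I2) is a closed condition on the product of these sets. By Step~4, the factors are nonempty and any finite collection of the conditions can be met. By Tychonoff's theorem, all can be met at once. Lemma~\ref{impl} supplies the tariff, and (B3) gives (i).

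For (ii), let $r>0$. The first-best thresholds $w^*<v^*$ are the contact points of the common tangent to $-C_r$ and $R_r-C_r$. They satisfy $R_r(z)+D_r(z,v^*)=D_r(z,w^*)$ for all $z$. With $w=w_r(u_r)$, we get
\[R_r(w)+D_r(w,v^*)\ge0=R_r(w)+D_r(w,\rho_r(u_r)).\]
Since $R_r(w)<0<R_r(v^*)$, we have $w<v^*$, and hence $\rho_r(u_r)\le v^*$. A type that acquires information has $1<v_r\le\rho_r(u_r)\le v^*$. As $Z$ is decreasing in $X$, this is (ii).

{\bf Step 6: Degenerate parameters.} If $H\le0$, immediate launch is first best, and the tariff $\psi\equiv\min\{l,\pi\}$ induces it. If $m\le0$, launching is strictly better for the firm than abandoning under any tariff, unless $m=r=0$. The regulator can then do no better than immediate launch, which $\psi\equiv l$ induces. If $m=r=0$, both immediate decisions are optimal for the firm under $\psi\equiv l$, and one of them is first best. In each case, any strategy with $\tau\ne0$ that can be induced is strictly worse.
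\end{proof}

The two passes reflect the two signs of the regulator's interest in rents. A rent attached to a lean contract is valuable, because it keeps the firm from giving up too soon. The first pass protects such rents, and raises those of safer types where necessary. The second pass grants only the further rents that incentive compatibility requires.

\begin{corollary}\label{exist}
Fix any Borel probability distribution on $\Theta$. Among IC mechanisms whose conditional payoff to the regulator is measurable in $\theta$, her expected payoff is maximized by an admissible tariff mechanism. Under any maximizer, almost every type uses a threshold strategy.
\end{corollary}
\begin{proof}
Existence is clear in the cases of Step~6. Otherwise, consider a tariff constructed in Theorem~\ref{main}, and enlarge $\mathcal P$ to include all types that launch at once. By the strict form of \eqref{mimic}, these types are safer than all others. On the remaining set $\mathcal A$, the function $u_r-\pi r$ is nonincreasing by \eqref{mimic}. On the set where $u_r>0$, so is $v_r$, by (I2) and Lemma~\ref{sc}. In particular, the regulator's payoff is measurable in the type.

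For $r\in\mathcal A$, either $u_r=0$ or $\rho_r(u_r)>1$. The latter implies $\phi(w_r(u_r))\le D_r(w_r(u_r),1)<H$. So $u_r$ and $v_r$ are bounded by constants that depend only on $r$.

Take a maximizing sequence of such tariffs. Extend the three monotone functions $1_{\mathcal P}$, $u_r-\pi r$ and $v_r$ monotonically to $[0,\infty)$, allowing infinite values. By Helly's selection theorem, they converge pointwise along a subsequence. Reset $v_r=1$ where the limiting rent is zero. The limit satisfies (I1) and (I2), so Lemma~\ref{impl} implements it. By Lemma~\ref{welfare}(d), its payoff for each type is at least the limit superior along the subsequence. Payoffs before normalization are at most $\beta$, so Fatou's lemma shows that the limit is optimal.

The last assertion follows from the strict inequality in Theorem~\ref{main}(i).
\end{proof}

We do not compute the optimal tariff, and we do not claim that it is monotone in the evidence.

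\section{Scope of the Taxation Principle}

Two mechanisms are {\em outcome-equivalent} if every type uses the same strategy and almost surely pays the same penalty under both. The next result contains Theorem~1 of \citet{PS}, because a threshold strategy never launches at $X_\tau>0$. It holds for all signs of $m$ and $H$.

\begin{proposition}\label{equiv}
Suppose that, under an IC mechanism, every type $\theta>0$ satisfies $\psi_\theta(X_\tau)=l$ almost surely on the event $\{d=1,\ X_\tau>0\}$. Then the mechanism is outcome-equivalent to a tariff mechanism.
\end{proposition}
\begin{proof}
Let $O_r(z)=\max\{0,\pi rz-m\}-C_r(z)$. Type $r$ can secure this stopping payoff under every tariff. Put
\[\ell_r(z)=U_r+(z-1)\inf_{x<1}\frac{U_r-O_r(x)}{1-x}.\]
Type $r$ can pick any tariff $s'$ in the menu and stop on leaving any interval $(x,z)$ with $x<1<z$. It can also stop at once. Incentive compatibility thus implies that the infimum is finite and that
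\[\ell_r(z)\ge\max\{0,s'(z)+\pi rz\}-C_r(z)\qquad\text{for all }z\ge1.\]
By construction, $\ell_r\ge O_r$ on $(0,1)$.

Define $s(z)=\inf_r[\ell_r(z)+C_r(z)-\pi rz]$ for $z\ge1$, and $s(z)=-m$ for $z<1$. This is a tariff, and under it no strategy gives type $r$ more than $\ell_r(1)=U_r$. At the launch points of the prescribed strategy, $s$ is almost surely at least as generous as the type's own tariff. That strategy therefore earns exactly $U_r$, and the two penalties agree almost surely.
\end{proof}

Together with Corollary~\ref{exist}, this shows that every optimal mechanism is outcome-equivalent to a tariff mechanism once a null set of types is removed. For mechanisms that are not optimal, the hypothesis of Proposition~\ref{equiv} cannot be dropped.

\subsection*{Example: A Menu That No Tariff Replicates}

Take any two types $r_1>r_2$, and numbers $0<a_1<a_2<1<b_1<b_2$. Let $\tau_i$ be the exit time of $Z$ from $(a_i,b_i)$, and put $Q_i=E_1[Z_{\tau_i}\log Z_{\tau_i}]$. Since $Q_2\to\infty$ as $b_2\to\infty$, we may assume that $Q_2>Q_1$.

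Let $\hat r=(r_1+r_2)/2$. Item $i$ prescribes launching at $\tau_i$, whichever endpoint is reached. Its net payoff is $k+E_1C_{\hat r}(Z_{\tau_i})$ at $a_i$ and $b_i$, and $-m$ elsewhere. For large $k$, the line through the two launch payoffs is a supporting line for either type. Type $r$ then obtains $k+\pi r+(\hat r-r)Q_i$ from item $i$. So type $r_i$ strictly prefers item $i$, and the menu is IC.

Suppose that one tariff $s$ induced both strategies, with supporting lines $\ell_1$ and $\ell_2$. Put $\Sigma_i(z)=\ell_i(z)+C_{r_i}(z)-\pi r_iz$. Then $\Sigma_i\ge s$, with equality at $a_i$ and $b_i$. The strictly convex function $\Sigma_1-\Sigma_2$ is nonpositive at $a_1$ and $b_1$, so it is negative at $a_2$. But $\Sigma_2(a_2)=s(a_2)\le\Sigma_1(a_2)$, a contradiction. No tariff induces these strategies, even with different penalties.

\subsection*{Lotteries}

The revelation principle for problems with hidden actions allows randomization \citep{Myerson}, which direct liability mechanisms exclude. In a {\em random mechanism}, the regulator draws a tariff from a distribution that depends on the report, and announces it before testing begins. The next result shows that the exclusion matters.

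\begin{proposition}\label{lottery}
Fix $c,\sigma,\beta$ and $l>\pi$. Let $\Theta=\{\theta,1\}$, where both types have positive probability, $\theta\in(0,1)$, and $r=(1-\theta)/\theta>p_l$. For all large $L$, some IC random mechanism that prescribes only threshold strategies gives the regulator strictly more than every IC direct liability mechanism.
\end{proposition}
\begin{proof}
The two types have odds $r$ and $0$. Define $v_0>1$ by $\bphi(v_0)=\pi$. For large $L$, we have $\ul p=p_l$, $\rho:=\rho_r(\ul u_r)>v_0$, and $G_r(\zeta,\ul u_r)<0$ for all $\zeta$. The last inequality holds because $D_r(\cdot,w)$ grows faster than linearly. Also $G_0<0$ everywhere, since $R_0=-H$. Put $\ul w=p_l/r$ and $W^*=W_r(\rho,\ul u_r)$.

{\bf Deterministic mechanisms.} It suffices to consider the tariffs constructed in Theorem~\ref{main}. By Lemma~\ref{welfare}, the regulator obtains at most $W^*$ from type $r$ and at most $0$ from type $0$. If type $r$ launches at once or has $v_r\le v_0$, she obtains at most $W_r(v_0,\ul u_r)<W^*$ from it. If $v_r>v_0$, then, with $w=w_r(u_r)\le\ul w$,
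\[S_r(v_r,u_r)=\phi(v_r/w)+rv_r\big(\bphi(v_r/w)-\pi\big)\ge\phi(v_r/\ul w)=S_0(v_r,u^*),\]
where $u^*=\phi(1/\ul w)>0$. By (I2), type $0$ has a rent of at least $u^*$. The regulator then obtains at most $W_0(\hat v_0(u^*),u^*)<0$ from it. So her expected payoff is bounded away from what the pair $(W^*,0)$ would give.

{\bf A random mechanism.} Identify a contract with the tariff that equals $-m$ at all other points. Report $r$ receives the contract $(\rho,S_r(\rho,\ul u_r))$. This induces the plan $(\rho,\ul u_r)$ and gives the regulator $W^*$. Let $K>0$ bound the rent that type $0$ could obtain from it.

Report $0$ receives $s\equiv-m$ with probability $1-\varepsilon$, and the firm then abandons at once. With probability $\varepsilon$, it receives the contract $(v_\varepsilon,S_0(v_\varepsilon,K/\varepsilon))$ and follows the plan $(v_\varepsilon,K/\varepsilon)$. We choose $v_\varepsilon>1$ so large that type $r$ resists this contract at $\ul u_r$. This is possible because $S_0$ grows linearly in the evidence and $S_r$ grows faster.

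Type $0$ obtains $K$ by reporting truthfully. Type $r$ obtains at most $\ul u_r$ from either outcome of the lottery. So the mechanism is IC. The regulator's payoff from type $0$ is at least $-\varepsilon\,(H+\log(1/w_\varepsilon))$, where $\phi(1/w_\varepsilon)=K/\varepsilon$. This bound tends to $0$ with $\varepsilon$, so her payoffs approach $(W^*,0)$.
\end{proof}

A reward for careful testing also tempts a firm that knows its product is harmful. Under a tariff, that firm collects its rent by testing and sometimes launching. The lottery delivers the rent in a rare event, at a vanishing social cost. By Theorem~\ref{main}, no deterministic menu can obtain this gain, whatever testing strategies it prescribes.

\end{document}
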